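\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{N_{\mathcal P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\band}[2]{\langle #1,#2\rangle}

\title{The exact maximum number of odd paths in large planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen Antonir and Shapira proved that a large planar graph on $n$ vertices has $O(m^{-m}n^{m+1})$ paths on $2m+1$ vertices, and Liu and Wu recently showed that the maximum is $4m^{-m}n^{m+1}+O(n^m)$. We obtain an exact result for every $m\ge 9$ and all large $n$. Every extremal graph arises from one explicit triangulation on $m$ vertices by inserting paths into its faces, and the sizes of the resulting $m$ vertex classes, which are not balanced, are prescribed up to rounding. In particular, on each residue class modulo $m$ the maximum is eventually a polynomial in $n$. The proof combines a stability argument with an optimization problem about pairs of triangulations of a polygon.
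\end{abstract}

\section{Introduction}

For a graph $H$, let $\NP(n,H)$ be the largest number of subgraphs isomorphic to $H$ in a planar graph on $n$ vertices. This function was first studied by Hakimi and Schmeichel \cite{HS} for cycles and by Alon and Caro \cite{AC} for complete bipartite graphs. Its order of magnitude is now known for every $H$, by a theorem of Huynh, Joret and Wood \cite{HJW}. Exact results are much rarer. For the path $P_k$ on $k$ vertices, they were obtained for $k=3$ in \cite{AC} and for $k=4$ by Grzesik et al.\ \cite{Grz}.

Ghosh et al.\ \cite{Gho} conjectured that for every fixed $m\ge2$,
\begin{equation}\label{eq:LW}
\NP(n,P_{2m+1})=4m^{-m}n^{m+1}+O(n^m)\;,
\end{equation}
and proved this for $m=2$. Cox and Martin \cite{CM} bounded the leading coefficient by an optimization problem on weighted graphs, which they solved for $m=3$. Cohen Antonir and Shapira \cite{CS} then proved that $\NP(n,P_{2m+1})\le Cm^{-m}n^{m+1}$ for large $n$, with $C$ an absolute constant. Finally, Liu and Wu \cite{LW} established \eqref{eq:LW} for all $m$.

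Our main result removes the error term from \eqref{eq:LW} for all $m\ge9$, and describes the extremal graphs. To state it, label the vertices of a convex $m$-gon by $\mathbb Z_m$ and call them \emph{hubs}. The pairs $r_i=\{i,i+1\}$ are \emph{rim edges}, and all other pairs are \emph{chords}. The chords $s_t=\{t-1,t+1\}$ are \emph{short} and the others are \emph{long}. In a triangulation of the $m$-gon, a triangle is an \emph{ear} if it has two rim edges, and a \emph{wedge} if it has exactly one.

\begin{definition}
A \emph{frame} is the union of two triangulations of the $m$-gon, called its \emph{halves}, which have no common chord and have $\lfloor m/2\rfloor$ ears each. One half is drawn inside the $m$-gon and the other outside. An \emph{expansion} of a frame is a planar triangulation built as follows.
\begin{enumerate}
\item Put a new vertex, called a \emph{centre}, in every ear and every wedge, and join it to the three corners.
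\item For every centre $z$ and every rim edge $r_i$ of its triangle, add a possibly empty path of new vertices, called a \emph{tail}. Join its first vertex to $z$, and all of its vertices to $i$ and $i+1$.
\end{enumerate}
The two tails on $r_i$ form \emph{class $i$}, whose size we denote by $a_i$. The expansion is \emph{proper} if all tails in ears have at least $2m-1$ vertices and all tails in wedges have at least $2m-2$.
\end{definition}

An expansion has $m+2\lceil m/2\rceil+\sum_i a_i$ vertices. We will see that when all $a_i$ are large, the number of copies of $P_{2m+1}$ in a proper expansion of a frame $T$ is a polynomial $\Phi_T(a)$ in the class sizes, however the classes are split into tails.

Let $T_m$ be the frame whose long chords are
\[
\{1,j\}\quad\text{and}\quad\{2,j+1\}\qquad\text{for all odd $j$ with }5\le j\le m-2\;,
\]
and which contains all short chords, except for $s_0$ when $m$ is odd. Its long chords form two fans, with $D=\lceil m/2\rceil-3$ chords each, at neighbouring hubs. Define $\ell^*\in\mathbb Z^{\mathbb Z_m}$ by
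\begin{equation}\label{eq:ellstar}
(\ell^*_{-3},\dots,\ell^*_5)=
\begin{cases}
(-1,\,0,\,D+1,\,0,\,-2D,\,0,\,D+1,\,0,\,-1)&\text{if $m$ is even},\\
(-1,\,0,\,D,\,1,\,1-2D,\,-1,\,D+1,\,0,\,-1)&\text{if $m$ is odd},
\end{cases}
\end{equation}
all other entries being zero. We write $\one$ for the all-ones vector and $\one_I$ for the indicator vector of $I$.

\begin{theorem}\label{thm:main}
Fix $m\ge9$, let $n$ be large enough, and write $n-m-2\lceil m/2\rceil=qm+r$ with $0\le r<m$. Then
\[
\NP(n,P_{2m+1})=\max_{I\subseteq\mathbb Z_m,\ |I|=r}\Phi_{T_m}(q\one+\ell^*+\one_I)\;.
\]
The extremal graphs are precisely the proper expansions of $T_m$ with class sizes $q\one+\ell^*+\one_I$, where $I$ attains the maximum.
\end{theorem}

The maximum is over finitely many polynomials in $q$, so $\NP(n,P_{2m+1})$ is eventually a polynomial on each residue class modulo $m$. Note that the extremal graphs are not balanced: class $1$ is smaller than the average by roughly $m$.

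The theorem leaves two things open. For $r\neq0$, choosing the $r$ classes that receive the leftover vertices is a finite comparison, independent of $q$, for which we have no closed form. Also, we do not treat $m\le8$. In that range a vertex placed in a triangle without rim edges causes no loss of order $n^m$ (see the proof of Claim \ref{cl:frame}), so other configurations compete.

\subsection{Related work and paper overview}

The analogous leading coefficient for cycles was found by Lv et al.\ \cite{Lv} in the even case, and by Liu and Wu \cite{LW2}, following Heath, Martin and Wells \cite{HMW}, in the odd case. Wang, Gy\H{o}ri and He \cite{WGH} obtained an exact result for odd cycles in planar graphs with no shorter odd cycle. Our expansions refine the construction of Ghosh et al.\ \cite{Gho}, in which every second vertex of $C_{2m}$ is replaced by a path.

In Section \ref{sec:structure} we show that every extremal graph is a proper expansion of some frame. The argument begins with the reduction of Cox and Martin \cite{CM} and the weighted inequality of Liu and Wu \cite{LW}, which rests on a lemma from \cite{CS}. We examine when this inequality is nearly tight, and then apply the usual stability and symmetrization method.

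There are exponentially many frames, and their path counts agree up to $O(n^{m-1})$. The main work is to compare them. In Section \ref{sec:third} we express the term of order $n^{m-1}$ through the number of Hamilton paths of the frame that use exactly two chords, together with a concave quadratic function of the class sizes. In Section \ref{sec:proof} we solve the resulting optimization problem and prove Theorem \ref{thm:main}.

Throughout, $m\ge9$ is fixed and implicit constants may depend on $m$. A \emph{copy} is a copy of $P_{2m+1}$, and $N(G)$ is the number of copies in $G$. A planar graph $G$ on $n$ vertices is \emph{extremal} if $N(G)=\NP(n,P_{2m+1})$. All norms are Euclidean.

\section{Reducing the problem to frames}\label{sec:structure}

This section is devoted to the following lemma.

\begin{lemma}\label{lem:structure}
For every frame $T$ there is a polynomial $\Phi_T$ such that every proper expansion of $T$ with all $a_i\ge5m$ has $\Phi_T(a)$ copies. For large $n$, every extremal graph is a proper expansion of a frame, with $a_i=n/m+O(1)$ for all $i$.
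\end{lemma}

We use the following estimate, in which the weight of a path is the product of the weights of its edges. It is stated in this form in \cite[Lemma 2.1]{LW}.

\begin{lemma}[Special case of Lemma 2.5 in \cite{CS}]\label{lem:rooted}
In a graph with non-negative edge weights of sum $M$, the paths with $j\ge1$ edges starting at a given vertex have total weight at most $(M/j)^j$.
\end{lemma}

In the next three claims, $G$ is an extremal graph which is a triangulation, and $n\to\infty$.

\begin{claim}\label{cl:stability}
There are $m$ vertices of $G$, which we label by $\mathbb Z_m$ and call hubs, such that for every $i$ there are $(1+o(1))n/m$ other vertices whose neighbours among the hubs are exactly $i$ and $i+1$.
\end{claim}

\begin{proof}
Let $V$ be the set of vertices of degree at least $n^{3/4}$, and let $V'$ consist of $V$ and all vertices with at least three neighbours in $V$. Since $|V|\le6n^{1/4}$ and $G$ has no $K_{3,3}$, we have $|V'|=O(n^{3/4})$. Write a copy as $y_0u_1y_1\cdots u_my_m$. There are $o(n^{m+1})$ copies with some $u_i\notin V$: choose $y_{i-1}u_iy_i$ in at most $6n^{7/4}$ ways, and the remaining vertices as $m-1$ edges. Similarly, there are $o(n^{m+1})$ copies with some $y_i\in V'$.

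For distinct $u,u'\in V$, let $n\bar\mu(u)$ be the number of neighbours of $u$ outside $V'$, and let $n\mu(u,u')$ be the number of common neighbours of $u,u'$ outside $V'$. Then $\sum_u\bar\mu(u)\le2$, and the pairs avoiding $u$ have total weight at most $1-\bar\mu(u)$. Let $f(u)$ be the $\mu$-weight of the paths in $V$ with $m-1$ edges that start at $u$. By Lemma \ref{lem:rooted},
\[
f(u)\le\bar\mu(u)\left(\frac{1-\bar\mu(u)}{m-2}\right)^{m-2}.
\]
Following \cite{LW}, we bound $\bar\mu(u_1)\bar\mu(u_m)$ by the mean of the two squares. With the lower bound in \eqref{eq:LW}, this gives
\[
8m^{-m}-o(1)\le\sum_u\bar\mu(u)^2f(u)\le\sum_u\bar\mu(u)\varphi(\bar\mu(u))\;,\qquad\text{where }\varphi(t)=t^2\Big(\frac{1-t}{m-2}\Big)^{m-2}.
\]
The maximum of $\varphi$ on $[0,1]$ is $4m^{-m}$, attained only at $2/m$. Hence there are $m$ vertices with $\bar\mu(u)=2/m+o(1)$ and $f(u)=2m^{1-m}+o(1)$, and the remaining values of $\bar\mu$ sum to $o(1)$. In particular, all but $o(n)$ vertices of $G$ have exactly two neighbours among these $m$ vertices.

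Consider any subsequential limit of $\mu$ on these vertices. It has total weight $1$, all its weighted degrees are $2/m$, and $f(u)=2m^{1-m}$ for all $u$. Suppose $\mu(u,u')>0$. By Lemma \ref{lem:rooted}, the paths with $m-2$ edges that start at $u'$ and avoid $u$ have weight at most $m^{2-m}$, and the value of $f(u)$ forces equality. Their weight is also at most $c\big(\frac{1-2/m-c}{m-3}\big)^{m-3}$, where $c=2/m-\mu(u,u')$. So $c=1/m$ by the AM--GM inequality. Thus all positive weights equal $1/m$, and the support is $2$-regular. It has a Hamilton path, so it is a cycle.
\end{proof}

For a non-hub $y$, let $S(y)$ be the set of hubs adjacent to it. Let class $i$ consist of the $a_i$ non-hubs with $S(y)=r_i$, and let $Z$ be the set of non-hubs that lie in no class. Thus $|Z|=o(n)$. A non-hub has at most two neighbours in each class, as $G$ has no $K_{3,3}$. So it has at most $3m$ neighbours outside $Z$, and its degree is $o(n)$. For a set $S$ of hubs containing exactly $c$ rim edges, put
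\[
\nu(S)=4|S|+4(m-1)c+8\left(\tbinom{|S|}2-c\right)=4|S|^2+4(m-3)c\;.
\]

\begin{claim}\label{cl:clean}
We have $|Z|=O(1)$, and $|S(z)|\ge3$ for all $z\in Z$. There are $O(1)$ edges between different classes, and each class induces a spanning cycle with $O(1)$ edges deleted.
\end{claim}

\begin{proof}
Let $y$ be a non-hub of bounded degree, and consider the copies $y_0u_1y_1\cdots u_my_m$ containing it. There are $O(n^{m-1})$ with $y=u_i$. There are $o(n^m)$ with $y=y_i$ in which some $u_j$ is not a hub. Indeed, if say $j>i$, then we choose $u_{i+1}$ in $O(1)$ ways, the vertices up to $u_j$ as $j-i-1$ edges, $y_j$ in $o(n)$ ways, and all other vertices as edges. There are also $o(n^m)$ copies in which all $u_j$ are hubs and some $y_j\neq y$ lies in $Z$.

In the remaining copies, $y$ is an end vertex attached to a hub, or lies between two consecutive hubs, or lies between the ends of a chord. For given neighbours of $y$, the hubs can be arranged in $2$, $m-1$ and $2$ ways respectively. Each further end vertex has $(2+o(1))n/m$ choices. Hence $y$ lies on $(\nu(S(y))+o(1))(n/m)^m$ copies, and only $o(n^m)$ of them use an edge from $y$ to a non-hub.

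Take a vertex $y'\ne y$ of degree at most $6$ in some class. Delete $y$ and the edges from $y'$ to non-hubs, and add a new vertex joined to $S(y')$. This graph is planar, so extremality gives $\nu(S(y))\ge\nu(S(y'))=4(m+1)>16$. Therefore $|S(y)|\ge3$ if $y\in Z$.

It follows that at most $2\binom m3$ vertices of $Z$ have at most six neighbours in $Z$. Since $G[Z]$ has average degree less than $6$, we get $|Z|\le14\binom m3$. Now all non-hubs have bounded degree, so $|S(z)|\ge3$ for all $z\in Z$.

Class $i$ and the hubs $i,i+1$ span a plane $K_{2,a_i}$. An edge inside the class joins two vertices that are consecutive in its cyclic order. The other hubs and classes form a connected graph, so they lie in one face of this $K_{2,a_i}$, and at most two vertices of class $i$ have neighbours in other classes. As $G$ has $3n-6$ edges, class $i$ must span $a_i-O(1)$ edges.
\end{proof}

We now describe how we count copies, both in $G$ and in expansions. The $h$ hubs of a copy cut it into $h+1$ possibly empty \emph{gaps}. The first and last are \emph{outer} and the others are \emph{inner}. A gap is \emph{free} if it is non-empty and lies within one class. There are $O(1)$ possibilities for a gap that is not free, so $O(n^j)$ copies have exactly $j$ free gaps.

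A free inner gap lies between consecutive hubs $i,i+1$. It has $a_i$ choices if it consists of one vertex, and $2a_i+O(1)$ choices for each larger size. The same holds for a free outer gap at $i$, with $b_i=a_{i-1}+a_i$ in place of $a_i$. So the leading term of the number of copies is
\[
F(a)=\sum_ib_ib_{i+1}\prod_{j\ne i}a_j=\Big(\prod_ja_j\Big)\sum_i\Big(4a_i+\frac{(a_{i-1}-a_i)(a_{i+1}-a_i)}{a_i}\Big)\;.
\]
From now on we write $a=x\one+\delta$ with $\sum_i\delta_i=0$. If $\|\delta\|=o(x)$, then
\begin{equation}\label{eq:F}
F(a)=4mx^{m+1}-\big(2m\|\delta\|^2-R(\delta)\big)x^{m-1}+O(\|\delta\|^3x^{m-2})\;,
\end{equation}
where $R(\delta)=\sum_i(\delta_{i-1}-\delta_i)(\delta_{i+1}-\delta_i)$. The eigenvalues of this circulant form are $2\cos\vartheta(\cos\vartheta-1)$ with $\vartheta\in\frac{2\pi}m\mathbb Z$, so
\begin{equation}\label{eq:R}
-\tfrac12\|\delta\|^2\le R(\delta)\le4\|\delta\|^2\;.
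\end{equation}

\begin{claim}\label{cl:frame}
$G$ is an expansion of a frame.
\end{claim}

\begin{proof}
A copy with exactly $m$ free gaps either has $m-1$ hubs, or has $m$ hubs and one further gap, which is empty or is a single vertex of $Z$. So if $G$ contains $K_0$ rim edges and $K$ chords, then
\[
N(G)=F(a)+\Big(c_m+8m(m-1)K_0+16mK+\sum_{z\in Z}\nu(S(z))+o(1)\Big)(n/m)^m\;,
\]
where $c_m$ depends only on $m$. For example, a chord allows two arrangements of the hubs, the outer gaps give a factor $4$, and choosing the gap with two vertices gives a factor $2m$. By \eqref{eq:F} and \eqref{eq:R}, we have $F(a)\le4mx^{m+1}$, where $x=(n-m-|Z|)/m$. Put $\gamma(S)=\nu(S)/4-(m+1)$. Then, for another constant $c_m'$,
\begin{equation}\label{eq:second}
N(G)\le4m(n/m)^{m+1}+\Big(c_m'+8m(m-1)K_0+4\Big(4mK+\sum_{z\in Z}\gamma(S(z))\Big)+o(1)\Big)(n/m)^m\;.
\end{equation}
For an expansion with bounded $\delta$, the same count gives equality.

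Take a $2m$-cycle through the hubs and one vertex of each class, and consider the contribution of one of its sides to $4mK+\sum\gamma(S(z))$. In the convex $m$-gon, the chords and the polygons $S(z)$ belonging to this side do not cross or overlap. Extend them to a triangulation of the $m$-gon. A polygon $S(z)$ with $s$ corners is then cut into triangles by $s-3$ new diagonals, and $\gamma(S(z))$ exceeds the sum of $\gamma$ over these triangles by $(s-3)(m+s-5)$. For $s>3$ this is less than $4m(s-3)$.

The value of $\gamma$ is $m+2$ on an ear, $5$ on a wedge, and $8-m<0$ on any other triangle. A triangulation with $E\le\lfloor m/2\rfloor$ ears has $m-2E$ wedges. So the side contributes at most
\[
4m(m-3)+5m+(m-8)\lfloor m/2\rfloor\;.
\]
Equality holds only if its chords form a triangulation with $\lfloor m/2\rfloor$ ears, and its sets $S(z)$ are exactly the ears and wedges, each taken once. Expansions of $T_m$ attain this bound on both sides and have $K_0=m$. By \eqref{eq:second}, the same is true of $G$.

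Hence the hubs induce a frame, whose faces are determined as it is a triangulation, and $Z$ is the set of centres. Every vertex of class $i$ lies in one of the two triangles formed by $r_i$ and a centre. In each of them the paths $i,y,i+1$ are nested. Since $G$ is a triangulation, their middle vertices form a tail.
\end{proof}

It remains to see how a class should be split into two tails.

\begin{claim}\label{cl:tails}
Let $G_p$ be an expansion with all $a_j\ge5m$, in which the tail at a centre $z$ on $r_i$ has $p<a_i/2$ vertices. Obtain $G_{p+1}$ by moving one vertex to this tail from the other tail of class $i$.
\begin{enumerate}[label=(\roman*)]
\item If $p\ge2m-1$, or if $p=2m-2$ and $z$ lies in a wedge, then $N(G_{p+1})=N(G_p)$.
\item If $p=2m-2$, $z$ lies in an ear, and the other tail at $z$ is non-empty, then $N(G_{p+1})>N(G_p)$.
\item If $p\le2m-3$, all $a_j$ are $(1+o(1))x$, and $x$ is large, then $N(G_{p+1})>N(G_p)$.
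\end{enumerate}
\end{claim}

\begin{proof}
List $z$, class $i$ and the other centre on $r_i$ in their order around hub $i$, as $z=y_{-p-1},y_{-p},\dots$. Then $G_{p+1}$ arises from $G_p$ by replacing the edge $y_0y_1$ with $y_0y_{-1}$. We compare the copies through these two edges.

Suppose that for some $1\le j\le p$ such a copy uses neither $y_jy_{j+1}$ nor $y_{-j}y_{-j-1}$. Take the least such $j$, and exchange $y_t$ with $y_{-t}$ for $1\le t\le j$. This is a bijection between the copies of this kind in the two graphs.

Every other copy through one of the two edges uses at least $p+1$ edges of the path $y_{-p-1}\cdots y_{p+1}$. This is impossible for $p\ge2m$. So let $e=2m-1-p\ge0$ and $\phi=\lfloor e/2\rfloor$. If those edges lie in $s$ gaps and there are $j$ other non-empty gaps, then the copy has at least $j+s-1$ hubs. Counting vertices gives $j\le\phi+1-s$. Thus there are $O(x^{\phi-1})$ copies with $s\ge2$, and none if $\phi=0$. A copy with $s=1$ contains $\Sigma=y_0y_{-1}\cdots z$ in $G_{p+1}$, or $\Sigma'=y_0y_1\cdots y_{p+1}$ in $G_p$. So we must compare the numbers of ways to extend $\Sigma$ and $\Sigma'$ by $e$ vertices.

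For $e=0$ both numbers are $1$. For $e=1$ they are $\deg(z)+1$ and $5$. This proves (i) and (ii).

Let $e\ge2$. Replacing $\Sigma'$ by $\Sigma$ maps the extensions of $\Sigma'$ that avoid the edge $y_{p+1}y_{p+2}$ injectively to extensions of $\Sigma$, with $O(x^{\phi-1})$ exceptions. The image misses the copies that start with $\Sigma$ and continue from $z$ to the third corner $w$ of its triangle. If $e$ is even, there are $\Omega(x^\phi)$ of these, while only $O(x^{\phi-1})$ extensions of $\Sigma'$ use $y_{p+1}y_{p+2}$.

If $e=2\phi+1$, we compare coefficients of $x^\phi$. For extensions using $y_{p+1}y_{p+2}$, divide the $\phi$ hubs between the two ends. The coefficient is $8(\phi+1)$ if $\phi\ge2$, and $8$ if $\phi=1$. For paths on $e$ vertices starting at $w$, those with $\phi$ hubs contribute $8\phi$ if $\phi\ge2$, and $4$ if $\phi=1$. Those with $\phi+1$ hubs contribute $4\phi$ with an empty inner gap, and $2$ with an empty last gap. As $12\phi+2>8(\phi+1)$ for $\phi\ge2$, and $10>8$, part (iii) follows.
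\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
By Claim \ref{cl:tails}(i), to count the copies in a proper expansion we may assume that the tails of class $i$ have $2m$ and $a_i-2m$ vertices. Group the copies by their vertices outside the longer tails, and by the lengths and directions of their subpaths inside these tails. A subpath attached to the centre has a fixed position. The number of ways to place $j$ further disjoint subpaths, with $s$ vertices in all, among the $L$ remaining vertices of a tail is $j!\binom{L-s+j}{j}$. So the count is a polynomial $\Phi_T(a)$, with leading form $F$.

Now extend an extremal graph to a triangulation $G$, which is again extremal. By Claim \ref{cl:frame}, $G$ is an expansion of a frame $T$. By parts (iii) and (ii) of Claim \ref{cl:tails}, it is proper. Every edge of $G$ lies on a copy, so no edge was added. Finally, $\|\delta\|=o(x)$ by Claim \ref{cl:stability}, so \eqref{eq:F} and \eqref{eq:R} give
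\[
\Phi_T(a)\le\Phi_T(x\one)-\big((2m-5)\|\delta\|^2-O(\|\delta\|)\big)x^{m-1}\;.
\]
Comparing with nearly equal class sizes shows that $\|\delta\|=O(1)$.
\end{proof}

\section{An optimization problem on frames}\label{sec:third}

The purpose of this section is to prove Lemma \ref{lem:third}, which shows how $\Phi_T(a)$ depends on $T$ and $\delta$. We first describe all frames. Say that the ear containing $s_t$ is \emph{at} $t$. The ears of a frame are at distinct hubs, and ears at consecutive hubs lie in different halves. Let $A$ and $B$ be the sets of long chords of the two halves, and let $L=A\cup B$. After a rotation, we have the following.
\begin{itemize}
\item If $m$ is even, there is an ear at every hub. The set $A$ triangulates the polygon on the even hubs, and $B$ triangulates the polygon on the odd hubs.
\item If $m$ is odd, there is an ear at every hub except $0$. The set $A$ triangulates the polygon $0,2,\dots,m-1$, and $B$ triangulates the polygon $1,3,\dots,m-2,0$. The two wedges are $\{-1,0,w\}$ and $\{0,1,w'\}$, with \emph{apexes} $w\in\{2,4,\dots,m-3\}$ and $w'\in\{3,5,\dots,m-2\}$. Let $J=\{\{-1,w\},\{0,w\}\}$ and $J'=\{\{0,w'\},\{1,w'\}\}$ be their sets of chords.
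\end{itemize}
In both cases $|A|=|B|=D\ge2$. Set
\[
k=m-1\;,\qquad U=8k^2\;,\qquad\tau=8k+4\;.
\]
In a formula concerning a chord $e$, the symbol $[u]$ is $1$ if $u\in e$ and $0$ otherwise. We write $[t\pm u]=[t-u]+[t+u]$ and $[\pm u]=[0\pm u]$. For a statement $Q$, we let $\iota(Q)$ be $1$ if $Q$ holds and $0$ otherwise.

\begin{definition}
Let $T$ be a frame, labelled as above.
\begin{enumerate}
\item For distinct chords $e,f$, let $h(e,f)$ be the number of Hamilton paths on $\mathbb Z_m$ consisting of $e$, $f$ and rim edges. Put $h(e,e)=0$. For a set $X$ of chords, let $H(X)=\sum_{\{e,f\}\subseteq X}h(e,f)$.
\item For $\omega\in\mathbb R^{\mathbb Z_m}$, put $(\Lambda\omega)_i=\omega_{i-1}-\omega_i-\omega_{i+1}+\omega_{i+2}$. For a graph $X$ on the hubs, let $\ell(X)=\Lambda\deg_X$. Let $v=0$ if $m$ is even and $v=\Lambda\one_{\{0,w,w'\}}$ if $m$ is odd. Define
\[
\Gamma_T(\delta)=(4m\ell(T)+5v)\cdot\delta-2m\|\delta\|^2+R(\delta)\;.
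\]
\item If $m$ is even, let $\Psi(T)=UH(L)$. If $m$ is odd, let
\[
\Psi(T)=UH(L)+\sum_{e\in L}\theta(e)+\beta(w)+\beta(-w')+\zeta\;,
\]
where $\beta$ vanishes outside $\{2,-3\}$, and
\begin{align*}
\theta(e)&=-(4U+4\tau+12)[0]+(\tfrac\tau2+2)[\pm1]-(U+\tau+6)[\pm2]\\
&\qquad+\tfrac\tau2\big([w\pm1]+[w'\pm1]\big)+\tau\sum_{f\in J\cup J'}h(e,f)\;,\\
\beta(2)&=(m-4)(U+\tau)+(m-7)(\tau+4)-\tfrac\tau2\;,\\
\beta(-3)&=(m-4)(U+\tau)+(2m-10)(\tau+4)\;,\\
\zeta&=4\sum_{e\in J,\,f\in J'}h(e,f)+9\,\iota(w'=w\pm1)\;.
\end{align*}
\end{enumerate}
\end{definition}

Substituting the degrees of $T_m$ shows that $\ell(T_m)$ is the vector $\ell^*$ of \eqref{eq:ellstar}.

\begin{lemma}\label{lem:third}
There is a polynomial $\Phi_0$, depending only on $m$, such that for every frame $T$ and every bounded $\delta$ with $\sum_i\delta_i=0$,
\[
\Phi_T(x\one+\delta)=\Phi_0(x)+\big(\Psi(T)+\Gamma_T(\delta)\big)x^{m-1}+O(x^{m-2})\;.
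\]
\end{lemma}

We begin by computing $h$. A \emph{contact} of two chords is a rim edge joining an end of one to an end of the other. The chords $\{i,j\}$ and $\{i+1,j+1\}$ are \emph{twins}. Two chords \emph{cross} if their four ends are distinct and alternate around the rim.

\begin{claim}\label{cl:h}
If distinct chords $e,f$ do not cross, then $h(e,f)$ is their number of contacts. If they are twins, then $h(e,f)=m$. If they cross and are not twins, then $h(e,f)$ is $0$, $3$ or $4$, according as they have $0$, $1$ or $2$ contacts, and the last case requires a short chord.
\end{claim}

\begin{proof}
If $e,f$ share an end, then the path omits both rim edges at that end and just one more. This edge must join the two other ends.

Otherwise the ends cut the rim into four arcs. The part of the path between $e$ and $f$ is an arc joining an end of $e$ to an end of $f$. The interiors of the other three arcs must be covered from the two ends of the opposite arc, and each end can enter only one arc. If both arcs adjacent to the chosen one are single edges, the number of ways to do this is the length of the opposite arc. If not, it is $1$ when one of the three arcs is a single edge, and $0$ otherwise. Summing over the chosen arc gives the claim.
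\end{proof}

In particular, two long chords that are not twins have $h\le3$. Moreover,
\begin{equation}\label{eq:short}
h(e,s_t)=4[t]+[t\pm2]\ \text{ for long $e$}\;,\qquad
\sum_th(e,s_t)=\begin{cases}12&\text{if $e$ is long},\\2m+2&\text{if $e$ is short}.\end{cases}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:third}]
We may assume that all tails have at least $2m$ vertices. The \emph{features} of a copy are the chords and centres that it uses. The bijection in Claim \ref{cl:tails} preserves features. So, as in the proof of Lemma \ref{lem:structure}, the number of copies with given features is a polynomial in $a$. Different features occupy different gaps, none of them free, so we may ignore copies with three or more features. We call a term \emph{constant} if it depends on neither $T$ nor $\delta$.

The position of a gap is its \emph{slot}. This is a hub for an outer gap, and a rim edge or chord for an inner gap. A gap containing a given centre has six possible slots, namely the corners and edges of its triangle. We will use the fact that $k$ free gaps with $k$, $k+1$ or $k+2$ vertices in all contribute a factor of $1$, $2k$ or $2k^2$ to the leading term. These are the first coefficients of $(1+2t+2t^2+\cdots)^k$.

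\medskip\noindent\emph{No features.} The number of these copies is invariant under rotating $a$ and has leading form $F$. By \eqref{eq:F}, its non-constant part is $(R(\delta)-2m\|\delta\|^2)x^{m-1}+O(x^{m-2})$.

\medskip\noindent\emph{One feature: dependence on $\delta$.} Only the terms of degree $m$ matter here. Put $\Pi=\prod_ia_i$ and $\lambda_u=\Lambda\one_{\{u\}}\cdot\delta$. Reserve one slot, and fill the other $m$ gaps with one class vertex each. For a hub $u$ and for a chord $\{i,j\}$, the leading forms are
\begin{align*}
\Pi\Big(\frac{b_{u+1}}{a_u}+\frac{b_{u-1}}{a_{u-1}}\Big)&=4x^m+\lambda_ux^{m-1}+O(x^{m-2})\;,\\
\Pi\Big(\frac{b_{i+1}b_{j+1}}{a_ia_j}+\frac{b_{i-1}b_{j-1}}{a_{i-1}a_{j-1}}\Big)&=8x^m+2(\lambda_i+\lambda_j)x^{m-1}+O(x^{m-2})\;.
\end{align*}
A chord used as an edge contributes $2m$ times the second expression. The chords together give the term $4m\ell(T)\cdot\delta$.

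A centre contributes the sum over its six slots. Each rim edge is a slot of two centres, so by symmetry the rim slots give no linear term. From the other slots, the ear at $t$ gives $3\lambda_{t-1}+\lambda_t+3\lambda_{t+1}$, and a wedge $\{i,i+1,w\}$ gives $3\lambda_i+3\lambda_{i+1}+5\lambda_w$. As $\sum_u\lambda_u=0$, the total is $5v\cdot\delta$. This accounts for $\Gamma_T$, and we may now set $\delta=0$.

\medskip\noindent\emph{One feature: dependence on $T$.} All frames have the same numbers of short chords, long chords, ears and wedges. By rotational symmetry, the only question is how the contribution of a chord slot $\{i,j\}$ depends on its length.

If all $m$ hubs are used, it does not. Indeed, suppose the omitted rim edges are $r_i,r_j$; the other arrangement is symmetric. Then the outer gaps draw on the classes $i,i+1$ and $j,j+1$, which are four distinct classes for every chord. Each class other than $i,j$ serves one inner gap.

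If $m-1$ hubs are used, the contribution is proportional to the number of paths on $m-1$ hubs consisting of the chord and rim edges. This number is $4$ for a long chord and $m$ for a short one. So the only non-constant term comes from a wedge with a short chord. In that slot there is one gap through the centre of each size $1,2,3$. Such a wedge therefore adds
\begin{equation}\label{eq:bonus}
4(m-4)(2k^2+2k+1)=(m-4)(U+\tau)
\end{equation}
to the coefficient of $x^{m-1}$. The first wedge has a short chord exactly when $w\in\{2,-3\}$, and the second exactly when $-w'\in\{2,-3\}$.

\medskip\noindent\emph{Two features.} We may assume that all hubs are used and that the other $k$ gaps are free. For two slots, let $\mathcal B$ be the number of Hamilton paths on the hubs in which both occur and all other edges are rim edges, multiplied by $2$ for each free outer gap. For chords $e,f$, hubs $u,u'$ and $i\ne j$, we have
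\begin{gather*}
\mathcal B(e,f)=4h(e,f)\;,\qquad\mathcal B(e,r_i)=4(2-[i]-[i+1])\;,\qquad\mathcal B(e,u)=2[u\pm1]\;,\\
\mathcal B(u,u')=\iota(u'=u\pm1)\;,\qquad\mathcal B(u,r_i)=4-2\iota(u\in r_i)\;,\qquad\mathcal B(r_i,r_j)=4(m-2)\;.
\end{gather*}
Two chords contribute $2k^2\mathcal B(e,f)=Uh(e,f)$ to the coefficient of $x^{m-1}$. Two centres contribute the sum of $\mathcal B$ over pairs of their slots. A chord $e$ and a centre contribute $\sum_\xi(2k+n_\xi)\mathcal B(e,\xi)$, where $n_\xi$ counts the two-vertex gaps through the centre in slot $\xi$.

For the ear at $t$, the number $n_\xi$ is $4$ at $t$, is $3$ at $t\pm1$ and on the rim edges, and is $2$ on the chord. For a wedge, it is $2$ on the rim edge and at its ends, and $1$ in the other slots. Up to additive constants, the contributions of $e$ with the ear at $t$ and with a wedge $\{i,i+1,w\}$ are thus
\begin{gather}
(\tau+4)h(e,s_t)-(\tau+8)[t]-(\tfrac\tau2+2)[t\pm1]+(\tfrac\tau2+4)[t\pm2]\;,\label{eq:ear}\\
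\tau h(e,\{i,w\})+\tau h(e,\{i+1,w\})+\tfrac\tau2[w\pm1]+(\tfrac\tau2+2)\big([i-1]-[i]-[i+1]+[i+2]\big)\;.\label{eq:wedge}
\end{gather}
By \eqref{eq:short}, pairing a long chord with all $m$ short chords and all $m$ ears gives a constant. This completes the proof for even $m$.

Let $m$ be odd. For each long chord $e$ we must subtract $Uh(e,s_0)$ and \eqref{eq:ear} with $t=0$, and add \eqref{eq:wedge} for the two wedges. The result is $\theta(e)$.

It remains to pair the wedges with the short chords, the ears and each other. The short chords and the chord slots of the ears, paired with the chord slots of the first wedge, give $(\tau+4)\sum_{f\in J}\sum_{t\ne0}h(f,s_t)$. The double sum is $m+13$ if $w=2$, is $2m+10$ if $w=-3$, and is $20$ otherwise. The sum of $[w\pm1]$ over the short chords of $T$ is $3$ if $w=2$, and $4$ otherwise. Together with \eqref{eq:bonus}, these terms give $\beta(w)$ up to a constant. By reflection, the second wedge gives $\beta(-w')$. Pairing the chord slots of the two wedges gives the first term of $\zeta$.

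The other terms for two centres involve a rim slot or a hub slot. Each apex lies on four rim slots. If occurrences as an apex are not counted, each hub other than $0$ is a slot of three centres and an end of two chord slots. As neither apex is next to $0$, these terms have a constant sum, except for an extra $1+4+4=9$ when the apexes are consecutive.
\end{proof}

\section{Proving the main result}\label{sec:proof}

Fix the residue $r$ from Theorem \ref{thm:main}, and put
\[
\Gamma^*=\max_{|I|=r}\Gamma_{T_m}\big(\ell^*+\one_I-\tfrac rm\one\big)\;.
\]
The following lemma says that $T_m$ with integer class sizes beats every other frame, even one that is allowed real class sizes.

\begin{lemma}\label{lem:opt}
If a frame $T$ is not a rotation or reflection of $T_m$, then for every $\delta\in\mathbb R^{\mathbb Z_m}$,
\[
\Psi(T)+\Gamma_T(\delta)<\Psi(T_m)+\Gamma^*\;.
\]
\end{lemma}

Before proving the lemma, we show that it implies the theorem.

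\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $x=q+r/m$. By Lemmas \ref{lem:structure}, \ref{lem:third} and \ref{lem:opt}, an extremal graph is a proper expansion of $T_m$ with bounded $\delta$. Write $\delta=\ell^*+\eta$. Then
\begin{equation}\label{eq:eta}
\Gamma_{T_m}(\ell^*+\eta)=\Gamma_{T_m}(\ell^*)+g\cdot\eta-2m\|\eta\|^2+R(\eta)\;,\qquad\text{where }g=\nabla R(\ell^*)+5v\;.
\end{equation}
We have $\partial_iR(\eta)=\eta_{i-2}-2\eta_{i-1}+2\eta_i-2\eta_{i+1}+\eta_{i+2}$. For even and odd $m$ respectively, $(g_{-5},\dots,g_7)$ is
\begin{gather*}
(-1,\,2,\,D-1,\,-2D,\,1,\,2D-2,\,2-2D,\,2D-2,\,1,\,-2D,\,D-1,\,2,\,-1)\;,\\
(-1,\,7,\,D-7,\,3-2D,\,-2,\,2D-1,\,3-2D,\,2D-10,\,9,\,-2D-1,\,D-1,\,2,\,-1)\;,
\end{gather*}
where entries with congruent indices are added and all other entries vanish. In all cases $|g_i|\le2D+5$.

The entries of $\eta$ differ by integers. Suppose $s=\max\eta_i-\min\eta_i\ge2$, and move one vertex from a class $i$ where $\eta$ is largest to a class $j$ where it is smallest. All partial derivatives of $R$ at $\eta$ are at most $4s$ in absolute value, and $R(\one_{\{j\}}-\one_{\{i\}})\ge1$. So \eqref{eq:eta} increases by at least
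\[
4m(s-1)-8s+1-(4D+10)\ge4m-4D-25>0\;.
\]
By Lemma \ref{lem:third}, this contradicts extremality. Hence $a=q\one+\ell^*+\one_I$ for some $I$ of size $r$. Conversely, every proper expansion of $T_m$ with such class sizes is planar, has $n$ vertices, and has $\Phi_{T_m}(a)$ copies. The theorem follows.
\end{proof}

We turn to Lemma \ref{lem:opt}. Set
\[
\eps=\frac1{4(m-4)}\le\frac1{20}\;.
\]
All inner products below are computed from
\begin{equation}\label{eq:kappa}
\Lambda\one_{\{u\}}\cdot\Lambda\one_{\{u'\}}=4,\,-1,\,-2,\,1\quad\text{if $u,u'$ are at distance }0,\,1,\,2,\,3\;,
\end{equation}
the value being $0$ at larger distances. In particular, $\|v\|^2\le18$, and $\|\ell(e)\|^2\le10$ for every chord $e$.

\begin{claim}\label{cl:Gamma}
For all $T$ and $\delta$ we have $\Gamma_T(\delta)\le\eps U\big(\|\ell(T)\|^2+\|v\|^2/3\big)$. If $m$ is even, then $\Gamma^*/U>\max\{D/2,\,3D/4-2\}$. If $m$ is odd and $d=D-1$, then $\Gamma^*/U>\eps(6d^2+2d+8)$.
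\end{claim}

\begin{proof}
We have $4m^2/(\eps U)=2m^2(m-4)/k^2\le2m-4-10/k$. So the AM--GM inequality gives
\[
4m\ell(T)\cdot\delta\le\eps U\|\ell(T)\|^2+\big(2m-4-\tfrac{10}k\big)\|\delta\|^2\;,\qquad5v\cdot\delta\le\tfrac{5k}8\|v\|^2+\tfrac{10}k\|\delta\|^2\;.
\]
The first assertion follows from \eqref{eq:R} and $\eps U\ge2k$.

Let $I$ be a uniformly random $r$-set and $\eta=\one_I-\frac rm\one$. Then $\eta$ has mean zero, $\|\eta\|^2\le m/4$, and every term of $R(\eta)$ is $0$ or $1$. Hence \eqref{eq:eta} gives
\[
\Gamma^*\ge2m\|\ell^*\|^2+R(\ell^*)+5v\cdot\ell^*-m^2/2\;.
\]
If $m=2D+6$, then $\|\ell^*\|^2=6D^2+4D+4$. Also $R(\ell^*)=\|\ell^*\|^2+\sum_i\ell^*_i\ell^*_{i+2}\ge0$, since $\ell^*$ vanishes at even indices. Thus $\Gamma^*\ge24D^3+86D^2+52D+30$, while $U=8(2D+5)^2$. Both bounds follow for $D\ge2$.

If $m=2d+7$, then $\|\ell^*\|^2=6d^2+10d+10$ and $v\cdot\ell^*=\ell^*_{-4}-\ell^*_{-3}-\ell^*_2+\ell^*_3>0$. By \eqref{eq:R}, $\Gamma^*\ge24d^3+119d^2+161d+110$. As $\eps U=8(d+3)^2/(2d+3)$, we get
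\[
(2d+3)\big(\Gamma^*-\eps U(6d^2+2d+8)\big)\ge6d^3+87d^2+175d-246>0\;.\qedhere
\]
\end{proof}

The key to bounding $H$ is to group the long chords into twins. If the long chords $\{i,j\}$ and $\{i+1,j+1\}$ both belong to $T$, we call this pair the \emph{band} $\band ij$, with \emph{ends} $i$ and $j$. Its two chords cross, so one is in $A$ and the other is in $B$. A long chord lies in at most one band, because its two twins cross it and each other. A long chord in no band is \emph{single}. Two bands $\band ij$ and $\band i{j+2}$ form a \emph{close pair}.

Let $H'$ be defined like $H$, but omitting the pairs $J$ and $J'$ when $m$ is odd. Put
\[
H^*(p)=mp+4\tbinom p2+p-1\;.
\]

\begin{claim}\label{cl:bands}
In every frame the following hold.
\begin{enumerate}[label=(\roman*)]
\item Two bands without a common end can be written as $\band ij,\band{i'}{j'}$ with $i,j,i',j'$ in cyclic order. The four pairs of chords between them contribute $\rho(i'-j)+\rho(i-j')$ to $H$, where $\rho(1)=2$, $\rho(2)=1$, and $\rho=0$ otherwise.
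\item The pairs between two bands with a common end contribute $5$ to $H'$ if the bands are close, and $4$ otherwise. The close pairs form a forest on the set of bands.
\item The two pairs between a single chord and a band contribute at most $3$ to $H'$.
\item If $M$ is a union of $p$ bands, $n_t$ of which have end $t$, then
\[
\|\ell(M)\|^2=\sum_t\big(6n_t^2-8n_tn_{t+2}+2n_tn_{t+4}\big)\le8(p^2+p)\;.
\]
If $p=1$, then $\Lambda\one_{\{u\}}\cdot\ell(M)$ is at most $4$ for every hub $u$, and at most $2$ if $u$ is on neither chord.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Suppose the cyclic order is $i,i',j,j'$. Then $\{i,j\}$ and $\{i',j'\}$ lie in different halves. So $\{i+1,j+1\}$ does not cross $\{i',j'\}$, which gives $i'=i+1$ or $j'=j+1$. Similarly $j=i'+1$ or $i=j'+1$. Each combination makes a chord short, a contradiction. So the order is as stated, no chord of one band crosses a chord of the other, and we only have to count contacts.

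(ii) Let the bands be $\band ij,\band i{j'}$ with $i,j,j'$ in cyclic order. The pair $\{i,j\},\{i+1,j'+1\}$ gives $3$, and the pair $\{i+1,j+1\},\{i,j'\}$ gives $1+\iota(j'=j+2)$. Each other pair consists of two chords of one half with a common end. Such chords have a contact only if they bound a wedge, and then they are omitted from $H'$. In a close pair, the two chords from $A$ bound a triangle whose third edge is on the boundary of the polygon triangulated by $A$. They therefore meet at a node of degree two in the dual tree, so close pairs form no cycle.

(iii) Let $e$ be single, and let $f,f'$ form a band, with $f$ in the same half as $e$. We have $h(e,f')\le3$. Within $A$, contacts occur only at $r_{-1}$, and within $B$ only at $r_0$, so $h(e,f)\le1$. If the pair $e,f$ contributes to $H'$, then $e$ is disjoint from $f$. In that case $e$ does not cross $f'$, and $h(e,f')\le2$.

(iv) We have $\ell(M)=\sum_tn_t\Lambda\one_{r_t}$, and the non-zero entries of $\Lambda\one_{r_t}$ are $1,-2,1$ at $t-2,t,t+2$. This gives the identity. Two bands have at most one common end, so $\sum n_t^2\le p^2+p$. Finally, by \eqref{eq:kappa}, $\Lambda\one_{\{u\}}\cdot\Lambda\one_{r_t}$ is $3$ if $u\in r_t$, and at most $1$ otherwise.
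\end{proof}

By (i) and (ii), a union $M$ of $p\ge0$ bands satisfies $H'(M)\le H^*(p)+\iota(p=0)$. For $T_m$ we have $H(L)=H^*(D)$.

Let $X\subseteq L$ be a union of bands and single chords with $|X\cap A|=|X\cap B|=d\ge1$. Call $X$ \emph{alternating} if no hub is covered by both $X\cap A$ and $X\cap B$, and neither of these sets covers two consecutive hubs. For such sets $H'=H$. Define
\[
W(X)=H(X)+\eps\|\ell(X)\|^2\;,\qquad W^*(d)=H^*(d)+\eps(6d^2+4d+8)\;.
\]

\begin{claim}\label{cl:alt}
Let $X$ be alternating, with $p$ bands and $\sigma=d-p$ single chords in each half.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma=0$ and no end is common to all bands, then $H(X)\le H^*(d)-d/2$.
\item $W(X)\le W^*(d)-\sigma\big(m-2d-\eps(12d+6)\big)+\iota(p=0)$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Let the \emph{type} of $\band ij$ be the half containing $\{i,j\}$. As $X$ is alternating, bands with ends at distance $0$ or $2$ have the same type, and bands with ends at distance $1$ have different types. So two bands without a common end contribute at most $2$, unless they have the form $\band ij,\band{j+1}{i-1}$. Call a pair contributing at most $2$ \emph{weak}. If there are $\pi$ close pairs and $\pi'$ weak pairs, then
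\[
H^*(d)-H(X)\ge(d-1-\pi)+2\pi'\;.
\]

Suppose that $\band ij$ and $\band{j+1}{i-1}$ both occur. Their types differ, so $\pi\le d-2$ and no band shares an end with both. Every other band then has both ends in one of the arcs $i,\dots,j$ and $j+1,\dots,i-1$, and forms a weak pair with one of the two. The difference is at least $1+2(d-2)\ge d/2$.

Otherwise all pairs without a common end are weak. If there is no such pair, the bands form a triangle, so $d=3$ and $\pi=0$, which suffices. If there is one, then at most two bands share an end with every other band. So $2\pi'\ge\max\{2,d-2\}\ge d/2$.

(ii) Let $M$ be the union of the bands. We first show that $W(M)\le W^*(p)+\iota(p=0)$. This is clear for $p=0$. If all bands have a common end, then $\sum n_t^2=p^2+p$, $\sum n_tn_{t+2}\ge\pi$ and $\sum n_tn_{t+4}\le3p$. Hence
\[
W(M)\le H^*(p)-(p-1-\pi)+\eps(6p^2+12p-8\pi)\le W^*(p)\;.
\]
Otherwise, (i) gives $W(M)\le H^*(p)-p/2+8\eps(p^2+p)\le W^*(p)$, because $4\eps(p+2)\le1$.

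A single chord has at most one end on the chords of a given band. So its vector $\ell$ has inner product at most $6$ with that of the band. For two single chords, the inner product is at most $10$ if they are in the same half, and at most $4$ otherwise. Also, $h$ vanishes within each half. Therefore
\begin{align*}
W(X)&\le W^*(p)+\iota(p=0)+6\sigma p+3\sigma^2+\eps(24\sigma p+28\sigma^2)\\
&=W^*(d)+\iota(p=0)-\sigma\big(m-1-2d+\sigma-\eps(12d+10\sigma-4)\big)\;.
\end{align*}
The last bracket increases with $\sigma$, and its value at $\sigma=1$ gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:opt}]
Put $\Delta=\big(\Psi(T)+\Gamma_T(\delta)-\Psi(T_m)-\Gamma^*\big)/U$. We must show that $\Delta<0$.

Suppose first that $m$ is even, so $\eps=1/(8D+8)$. The set $L$ is alternating, $\ell(T)=\ell(L)$, and Claim \ref{cl:Gamma} gives $\Delta\le W(L)-H^*(D)-\Gamma^*/U$. If there is a single chord, then Claim \ref{cl:alt}(ii) gives
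\[
W(L)\le W^*(D)-3\le H^*(D)+3D/4-2\;.
\]
If there is none, then the bands have no common end, since otherwise $T$ is a rotation of $T_m$. By Claims \ref{cl:alt}(i) and \ref{cl:bands}(iv), $W(L)\le H^*(D)+D/2$. In both cases $\Delta<0$ by Claim \ref{cl:Gamma}.

From now on $m$ is odd and $d=D-1$, so $m=2d+7$ and $\eps=1/(8d+12)$. The reflection $u\mapsto-u$ exchanges the halves and replaces $(w,w')$ by $(-w',-w)$. The frame $T_m$ has $(w,w')=(2,-2)$, and for this pair $\zeta=4(m+8)$. For any other pair, $\{-1,w\}$ and $\{1,w'\}$ are not twins, so $\zeta\le4(2m+5)+9$. Thus
\begin{equation}\label{eq:beta}
\zeta(T)-\zeta(T_m)\le4k+1\;,\qquad\beta(-3)-\beta(2)=U-4k-14\;.
\end{equation}

\medskip\noindent\textbf{Case 1: $(w,w')=(2,-2)$.} The chords $\{-1,2\}$ and $\{-2,1\}$ form a band, and the other long chords form an alternating set $X$. Let $p$ and $\sigma$ be as in Claim \ref{cl:alt}. For $e\in X$,
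\[
h(e,\{-1,2\})+h(e,\{-2,1\})=3[\pm1]+[\pm2]+[\pm3]\;.
\]
By \eqref{eq:short}, $\Psi(T)$ equals $UH(X)+\sum_{e\in X}y(e)$ plus a term independent of $X$, where
\[
y(e)=(Y+6)[\pm1]-6[\pm2]+Y'[\pm3]\;,\qquad Y=3U+9\tau-4\;,\quad Y'=U+\tfrac52\tau\;.
\]
Call a band of $X$ \emph{good} if it has an end in $\{1,-2\}$. The sum of $y$ over a good band is $Y$, except for the two \emph{special} bands $\band1{-4}$ and $\band3{-2}$, where it is $Y+Y'$. By Claim \ref{cl:bands}(i), at most one special band occurs. The sum over any other band is at most $2Y'\le Y-Y'$, and a single chord has $y(e)\le Y+6$. For $T_m$ the total is $dY+Y'$. Put
\[
\lambda=\frac1U\Big(dY+Y'-\sum_{e\in X}y(e)\Big)\;.
\]

Next, $\ell(T)=\ell(X)+\Lambda\one_{\{2,-2\}}$ and $\|v\|^2=4$. By \eqref{eq:kappa}, the vector $\Lambda\one_{\{2,-2\}}$ has squared norm $8$. Its inner product with the vector $\ell$ of a band of $X$ is at most $6$, and with that of a chord of $X$ is at most $5$. So $\|\ell(T)\|^2+\|v\|^2/3\le\|\ell(X)\|^2+12d+8\sigma+10$, and Claim \ref{cl:Gamma} yields
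\begin{equation}\label{eq:case1}
\Delta<W(X)-W^*(d)+\eps(14d+8\sigma+10)-\lambda\;.
\end{equation}

Suppose $\sigma\ge1$. Then $\lambda\ge\iota(p=0)-\sigma(Y+12)/U$, and $(Y+12)/U\le3+9/(k-1)$. By Claim \ref{cl:alt}(ii) and $k\ge8$,
\[
\Delta<\sigma\Big(-4+\eps(26d+24)+\frac9{k-1}\Big)=\sigma\Big(-\frac34-\frac{15}{4(k-3)}+\frac9{k-1}\Big)\le0\;.
\]

Suppose $\sigma=0$. Let $b$ be the number of bands of $X$ that are not good, plus $1$ if there is no special band. Then $\lambda\ge b$. If all bands have end $1$, or all have end $-2$, then $T$ is $T_m$ or its reflection. A special band with one of these two ends excludes all bands of $X$ with the other. Hence $b\ge1$. If $H(X)\le H^*(d)-d/2$, then \eqref{eq:case1} and Claim \ref{cl:bands}(iv) give
\[
\Delta<\eps(-2d^2+12d+2)-1\le20\eps-1\le0\;.
\]
Otherwise, by Claim \ref{cl:alt}, all bands have a common end $t\notin\{1,-2\}$, and $\Delta<\eps(14d+10)-\lambda$. This is negative if $b\ge2$. At most two bands are good, and at most one if there is a special band, so $b\ge d-1$. If $d=1$, the only band is not good and $b=2$.

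We are left with $d=2$ and $b=1$. Here $m=11$, and the two bands are close, as $H(X)>H^*(2)-1$. The bands $\band1t$ and $\band t{-2}$ are not close, so one band is not good. Hence $\lambda\ge(Y-2Y')/U=1132/800>38/28=\eps(14d+10)$, and again $\Delta<0$.

\medskip\noindent\textbf{Case 2: $(w,w')=(2,3)$ or $(-3,-2)$.} By reflection, assume the former. The chords $\{-1,2\}$ and $\{0,3\}$ form a band, and the other long chords form an alternating set $X$. For $e\in X$, the quantity $\theta(e)+Uh(e,\{-1,2\})+Uh(e,\{0,3\})$ equals
\[
\begin{cases}
(2U+\frac{13}2\tau-6)[2]+Y'[4]+(Y'+2)[-1]&\text{if }e\in A,\\
Y'[3]-6[-2]-(U+12)[0]&\text{if }e\in B.
\end{cases}
\]
This is at most $2U+\frac{13}2\tau-6$ on $X\cap A$ and at most $Y'$ on $X\cap B$. So its sum over $X$ is at most $dY$, which is less than the corresponding sum for $T_m$ by more than $U$.

In $T_m$, both $\{-1,2\}$ and $\{-2,1\}$ have $\theta=-U-4+(m+5)\tau$. In $T$, the chord $\{-1,2\}$ has the same value, while $\theta(\{0,3\})=-4U-12+(m-\frac32)\tau$. This loses more than $3U$. By \eqref{eq:beta}, the terms $\beta$ and $\zeta$ gain less than $U$. Altogether,
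\[
\Psi(T)-\Psi(T_m)\le U\big(H(X)-H^*(d)-3\big)\;.
\]
We have $\ell(T)=\ell(X)+\Lambda(\one_{\{0,2,3\}}-\one_{\{1\}})$. The last vector has squared norm $20$. Its inner product with $\ell(e)$ is at most $4$ for $e\in X\cap A$, and at most $6$ for $e\in X\cap B$. Claims \ref{cl:Gamma} and \ref{cl:alt}(ii) now give
\[
\Delta<W(X)-W^*(d)+\eps(22d+26)-3<0\;.
\]

\medskip\noindent\textbf{Case 3: all other pairs.} Of the two numbers $w$ and $-w'$, let $\alpha$ lie outside $\{2,-3\}$, and let $\alpha'$ equal $-3$. Then $\alpha\ge1$ or $\alpha'=2$. Let $L$ have $p$ bands, put $\sigma=D-p$, and write $D_u=\deg_L(u)$. We have $D_0\ge\alpha+\alpha'$ and $H(L)=H'(L)+\alpha$. Two single chords of one half have $h\le1$, so Claim \ref{cl:bands} gives
\begin{equation}\label{eq:crudeH}
H'(L)\le H^*(p)+\iota(p=0)+6\sigma p+3\sigma^2+\sigma(\sigma-1)\le H^*(D)-4\sigma\;.
\end{equation}

By Claim \ref{cl:bands}(iv),
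\[
\|\ell(L)\|^2\le8(p^2+p)+32\sigma p+40\sigma^2\le8(D^2+D)+32\sigma D\;.
\]
Also $\ell(T)=\ell(L)-\ell(s_0)$ and $\|\ell(s_0)\|^2=4$. For $e\in L$ we have $-\ell(s_0)\cdot\ell(e)\le2$, except that the value is $4$ for $\{0,3\}$ and $\{0,-3\}$. Claim \ref{cl:Gamma}, with $\eps=1/(8D+4)$, therefore gives
\begin{equation}\label{eq:crudeG}
(\Gamma_T(\delta)-\Gamma^*)/U<\eps(2D^2+26D+6+32\sigma D)\le\tfrac D4+\tfrac{25}8+4\sigma\;.
\end{equation}

To bound $\theta$, consider $\frac12[1]+\frac12[w\pm1]+\sum_{f\in J}h(e,f)$. For $e\in A$ it is at most $1$. For $e\in B$ it is at most $7$ if both chords of $J$ are long, and at most $8$ otherwise, apart from an extra $m-3$ for each long chord of $J$ that is a twin of $e$. Its sum over $L$ is thus at most $12D+4$ and $11D+2$, respectively. The same holds for the reflected expression. Hence
\[
\sum_{e\in L}\theta(e)\le-4(U+\tau)(\alpha+\alpha')-U(D_2+D_{-2})+4D+\tau\big(22D+4+\alpha(D+2)\big)\;.
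\]
For $T_m$, the values computed in Cases 1 and 2 show that this sum is $-(U+4)(D+1)+\tau(13D+\frac{27}2)$. We now use \eqref{eq:beta}, the bound $\beta(2)\ge(2D+1)U+(4D-\frac32)\tau$, and $8D+4k+5\le\tau$. Writing
\[
E=H'(L)-H^*(D)+4\sigma-D_2-D_{-2}
\]
and adding \eqref{eq:crudeG}, we obtain
\begin{equation}\label{eq:case3}
\Delta<E+\tfrac{5D}4+\tfrac{33}8-\alpha(2D+4)-3\alpha'+\tfrac\tau U\Big(9D-\tfrac{17}2-\alpha\big(3D+\tfrac12\big)-4\alpha'\Big)\;.
\end{equation}
By \eqref{eq:crudeH}, $E\le0$. Since $\tau/U\le1/(2D+3)$, we have $(6D-9)\tau/U\le D/2$. So if $\alpha\ge1$, then \eqref{eq:case3} gives $\Delta<\frac18-\frac D4<0$.

Finally, let $\alpha=0$ and $\alpha'=2$. No long chord contains $1$ or $-1$, so $e_0=\{0,-3\}$ and $e_1=\{0,3\}$ are single. We have $h(e_0,f)=0$ for $f\in A\cup\{e_1\}$. For every other $f\in B$ we have $h(e_0,f)\le2+\iota(-2\in f)$. The symmetric statements hold for $e_1$. So the pairs containing $e_0$ or $e_1$ contribute at most $4(D-1)+D_2+D_{-2}$ to $H'(L)$, whereas \eqref{eq:crudeH} allowed at least $6D-3$ for them. Thus $E\le-2D$. The last term of \eqref{eq:case3} is at most $3D/4$, so $\Delta<\frac{33}8-6<0$.
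\end{proof}

\end{document}
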